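\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Prob}{Prob}

\title{The distribution of points on superelliptic curves, without a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheong, Wood, and Zaman on the limiting distribution of points on the curves $y^m=f(x)$ and their normalizations, where $f$ is an $n$th power-free polynomial of large degree over a fixed finite field. An induction on the degree replaces the sieve, and one change of variables finds the points on the normalization.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finite field $\F_q$, and draw a curve over it at random from some family. How is its number of rational points distributed when its degree or genus is large? For covers of the line, the answer is often a sum of independent random variables, one for each fiber. This is known for hyperelliptic curves \cite{KR}, cyclic covers of prime degree \cite{BDFL,BDFK}, cyclic covers of any degree \cite{CWZ,Meisner}, and certain families ordered by a weighted degree \cite{Cheong}.

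This paper gives a simpler proof of the results of Cheong, Wood, and Zaman \cite{CWZ}. They concern the affine curves
$$
C_f\colon\ y^m=f(x),\qquad 0\neq f\in\F_q[x],
$$
and their normalizations $\tilde C_f$. Here $m\geq 2$ is a fixed integer prime to $q$. (For $m=1$ every $C_f$ is a line.) The polynomial $f$ need not be monic, and parentheses denote greatest common divisors, with $(m,0)=m$. By the Jacobian criterion, the smooth $C_f$ are those with $f$ square-free.

\begin{theorem}[{\cite[Theorem 1.1]{CWZ}}]\label{T:sqfree}
Choose $f$ uniformly among the square-free polynomials of degree $d$. As $d\to\infty$, the number $\#C_f(\F_q)$ converges in distribution to a sum of $q$ independent copies of
$$
X=\begin{cases}
0 & \text{with probability } \left(1-\frac{1}{(m,q-1)}\right)\frac{q}{q+1},\\[2pt]
1 & \text{with probability } \frac{1}{q+1},\\[2pt]
(m,q-1) & \text{with probability } \frac{1}{(m,q-1)}\,\frac{q}{q+1}.
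\end{cases}
$$
\end{theorem}

Here and below, the probabilities of values that coincide are to be added. The second result allows $C_f$ to be singular.

\begin{theorem}[{\cite[Theorem 1.2]{CWZ}}]\label{T:mfree}
Choose $f$ uniformly among the $m$th power-free polynomials of degree $d$. As $d\to\infty$, the number $\#\tilde C_f(\F_q)$ converges in distribution to a sum of $q$ independent copies of a random variable $Y$ with
$$
\Prob(Y=N)=\sum_{\substack{0\leq s<m\\ (m,s,q-1)=N}}\frac{q^{-s}(1-q^{-1})}{N(1-q^{-m})}\qquad\text{for } N\geq 1,
$$
and with $Y=0$ otherwise.
\end{theorem}

Both limits are unchanged if we keep only irreducible, or only geometrically irreducible, curves. Both come from the main theorem of \cite{CWZ}, stated below as Theorem~\ref{T:nfree}, which treats $n$th power-free $f$ for every $n\geq 2$ and gives the joint distribution of the $q$ fibers.

The original proof extends the method of Kurlberg and Rudnick \cite{KR}. It counts power-free polynomials with prescribed values by a M\"obius sieve, evaluates the main term as an Euler product, sums over orders of vanishing, and finds the size of the family by a separate generating function. For the normalization it uses Kummer theory and the splitting of primes in a tower of function fields. Recently Yao and Zhuang \cite{YZ} recovered the statement about $C_f$ for $n\leq m$, as part of a theorem on several extension fields at once. They use the fact that the nonzero local residues of $f$ become independent and uniform, as we do. They deduce it from a general theorem of Bertucci and Howe on forms with Taylor conditions, a kind of result that goes back to Poonen's closed point sieve \cite{Poonen}.

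In Section~\ref{S:main} we obtain this equidistribution by induction on the degree. We write a polynomial as $gh^n$ with $g$ $n$th power-free, and fix its class modulo $(x^q-x)^n$. In the classes that matter, $h$ has no linear factor. This leaves so few $h\neq 1$ that the triangle inequality closes the induction. The main term is the same for all these classes, so it never has to be evaluated. The resulting error term, $O((5q/3)^{d/n})$, is larger than the $O(q^{d/n})$ of \cite[Lemma 3.2]{CWZ}, but this has no effect on the theorem.

The ingredients have a history. The factorization $gh^n$ is the classical way to count all power-free polynomials (compare \cite[Proposition 5.9]{VW}), and the analogous recursion for square-free integers is folklore. The formula for the fibers of $\tilde C_f$ in Section~\ref{S:norm} is that of \cite[Lemma 2.2]{CWZ}. We prove it, with no irreducibility hypothesis, by the standard monomial substitution attached to an edge of a Newton polygon; see Duval \cite{Duval}, and Muselli \cite[Section 8]{Muselli} for superelliptic equations. None of the results cited above is used in the proofs.

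\section{Points on the normalization}\label{S:norm}

We read off each fiber of $\tilde C_f$ over the $x$-line from an explicit smooth plane curve. Since $y^m-f(x)$ is monic in $y$ and separable over $\F_q(x)$, the curve $C_f$ is reduced. It may be reducible, in which case $\tilde C_f$ is the disjoint union of the normalizations of its components.

\begin{lemma}\label{L:fiber}
Let $x_0\in\F_q$, and write $f=(x-x_0)^sg$ with $a=g(x_0)\neq 0$. The $\F_q$-points of $\tilde C_f$ above $x_0$ are in bijection with the solutions $z\in\F_q$ of
$$
z^{(m,s)}=a.
$$
\end{lemma}

\begin{proof}
Translate so that $x_0=0$. Put $e=(m,s)$, and choose integers $u,v$ with $um+vs=e$. The substitutions
$$
(x,y)=(t^{m/e}z^{-v},\ t^{s/e}z^{u})\qquad\text{and}\qquad (t,z)=(x^uy^v,\ x^{-s/e}y^{m/e})
$$
are inverse isomorphisms between $\{tz\neq0\}$ and $\{xy\neq 0\}$, and they give $y^m=x^sz^e$. So the first one maps the plane curve
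$$
D\colon\ z^e=g(t^{m/e}z^{-v}),\qquad z\neq 0,
$$
to the open set $U=\{g(x)\neq 0\}$ of $C_f$. It identifies the dense open sets $D\cap\{t\neq0\}$ and $U\cap\{x\neq 0\}$, because $y\ne0$ on the latter. The map $D\to U$ is finite, because $g(x)$ is a unit on $U$ and
$$
z^{\pm e}=g(x)^{\pm1},\qquad t^m=x^eg(x)^v.
$$
Moreover $D$ is smooth. Where $t\neq 0$, this follows from $my^{m-1}\neq 0$. Where $t=0$, the $z$-derivative of its equation is $ez^{e-1}\neq0$.

Being smooth, and finite and birational over $U$, the curve $D$ is the normalization of $U$. The set $U$ contains the whole fiber of $C_f$ above $0$, and the fiber of $D$ above $0$ is given by $t=0$, $z^e=a$.
\end{proof}

\section{Main Theorem}\label{S:main}

Let $n\geq 2$, and list the elements of $\F_q$ as $x_1,\dots,x_q$. Let $\cF_d$ be the set of $n$th power-free polynomials of degree $d$ in $\F_q[x]$, and put
$$
p_s=\frac{q^{-s}(1-q^{-1})}{1-q^{-n}}\qquad(0\leq s<n).
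$$

\begin{theorem}[{\cite[Theorem 3.1]{CWZ}}]\label{T:nfree}
For all integers $k_1,\dots,k_q$,
\begin{align*}
\lim_{d\to\infty}\frac{\#\{f\in\cF_d\mid C_f\text{ has $k_i$ $\F_q$-points above each $x_i$}\}}{\#\cF_d}&=\prod_{i=1}^q\Prob(X=k_i),\\
\lim_{d\to\infty}\frac{\#\{f\in\cF_d\mid \tilde C_f\text{ has $k_i$ $\F_q$-points above each $x_i$}\}}{\#\cF_d}&=\prod_{i=1}^q\Prob(Y=k_i),
\end{align*}
where
$$
X=\begin{cases}
0 & \text{with probability } \left(1-\frac{1}{(m,q-1)}\right)p_0,\\[2pt]
1 & \text{with probability } 1-p_0,\\[2pt]
(m,q-1) & \text{with probability } \frac{1}{(m,q-1)}\,p_0,
\end{cases}
$$
and
$$
Y=\begin{cases}
0 & \text{with probability } \displaystyle\sum_{0\leq s<n}\left(1-\frac{1}{(m,s,q-1)}\right)p_s,\\[14pt]
N\geq 1 & \text{with probability } \displaystyle\sum_{\substack{0\leq s<n\\ (m,s,q-1)=N}}\frac{p_s}{N}.
\end{cases}
$$
The limits are the same if $\cF_d$ is replaced by its subset on which $C_f$ (equivalently, $\tilde C_f$) is irreducible, or is geometrically irreducible.
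\end{theorem}

In the arXiv version of \cite{CWZ}, the factor $q^{-s}$ is missing from the formula for $\Prob(Y=0)$, both here and in Theorem~\ref{T:mfree}. This is a misprint: for $q=n=3$ and $m=2$, the printed probabilities add up to $17/13$. Our probabilities for $N\geq1$ agree with the printed ones, and they determine $\Prob(Y=0)$.

\subsection{Notation}
Let
$$
Q=(x^q-x)^n=\prod_{i=1}^q(x-x_i)^n,
$$
and let $\cA$ be the set of classes modulo $Q$ that are nonzero modulo every $(x-x_i)^n$. Each $n$th power-free polynomial lies in one of these classes. For $\alpha\in\cA$ and $d\in\mathbb{Z}$, let $F_d(\alpha)$ be the number of elements of $\cF_d$ in $\alpha$, so that $F_d(\alpha)=0$ for $d<0$.

Let $H$ be the set of monic polynomials with no root in $\F_q$. It consists of $1$ together with at most $q^j$ polynomials of each degree $j\geq 2$. Its elements are units modulo $Q$, so $\alpha h^{-n}\in\cA$ whenever $\alpha\in\cA$ and $h\in H$.

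\subsection{Lemmas}
The first lemma says that the classes in $\cA$ receive asymptotically equal shares of $\cF_d$.

\begin{lemma}\label{L:count}
There is a constant $\lambda>0$ such that $F_d(\alpha)/q^d\to\lambda$ as $d\to\infty$, for every $\alpha\in\cA$.
\end{lemma}

\begin{proof}
Let $d\geq nq$. Division by $Q$ shows that $\alpha$ contains exactly $(q-1)q^{d-nq}$ polynomials of degree $d$. Each is uniquely of the form $gh^n$, with $g$ $n$th power-free and $h$ monic. Since $\alpha\in\cA$, such a product lies in $\alpha$ if and only if $h\in H$ and $g\in\alpha h^{-n}$. Therefore
\begin{equation}\label{E:rec}
\sum_{h\in H}F_{d-n\deg h}(\alpha h^{-n})=(q-1)q^{d-nq}.
\end{equation}
Define $\lambda>0$ by $\lambda\sum_{h\in H}q^{-n\deg h}=(q-1)q^{-nq}$; the series converges because $n\geq2$. Then $\lambda q^d$ satisfies \eqref{E:rec} in place of $F_d(\alpha)$. Subtracting, and isolating the term $h=1$, we find that the errors $E_d(\alpha)=F_d(\alpha)-\lambda q^d$, defined for all $d\in\mathbb{Z}$, satisfy
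\begin{equation}\label{E:err}
E_d(\alpha)=-\sum_{h\in H,\ h\neq1}E_{d-n\deg h}(\alpha h^{-n})\qquad(d\geq nq).
\end{equation}

Put $\beta=(5q/3)^{1/n}$, which is less than $q$. Choose $B$ so that $|E_d(\alpha)|\leq B\beta^d$ for all $\alpha\in\cA$ and all $d<nq$. This is possible because $\cA$ is finite and $|E_d(\alpha)|=\lambda q^d\leq\lambda\beta^d$ for $d<0$. The same bound then holds for every $d$ by induction, since \eqref{E:err} gives
$$
|E_d(\alpha)|\leq\sum_{j\geq2}q^j\,B\beta^{d-nj}=B\beta^d\sum_{j\geq2}\left(\frac35\right)^j=\frac{9}{10}\,B\beta^d.
$$
Hence $E_d(\alpha)/q^d\to0$.
\end{proof}

The second lemma is needed only for the last sentence of the theorem.

\begin{lemma}\label{L:irred}
The curve $C_f$ is geometrically irreducible for all but at most $(d+1)q^{d/2+1}$ polynomials $f$ of degree $d$.
\end{lemma}

\begin{proof}
If $f$ has a simple root in $\overline{\F}_q$, then $y^m-f(x)$ is irreducible in $\overline{\F}_q[x,y]$ by Eisenstein's criterion. Otherwise every irreducible factor of $f$ has multiplicity at least $2$, so $f=cg^2h^3$ with $c\in\F_q^*$ and $g,h\in\F_q[x]$ monic. There are at most $d+1$ choices for the pair of degrees of $g$ and $h$, and each has $\deg g+\deg h\leq d/2$.
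\end{proof}

\subsection{Proof of Theorem~\ref{T:nfree}}
What remains is a computation at a single point of the line.

\begin{proof}[Proof of Theorem~\ref{T:nfree}]
Choose $f$ uniformly from $\cF_d$. By Lemma~\ref{L:count}, its class modulo $Q$ becomes uniform on $\cA$ as $d\to\infty$. By the Chinese remainder theorem, its classes modulo the $(x-x_i)^n$ become independent, each uniform among the $q^n-1$ nonzero classes.

Fix $i$, and let $a(x-x_i)^s$ be the first nonzero term in the expansion of $f$ at $x_i$. As $s<n$, the class of $f$ modulo $(x-x_i)^n$ determines $s$ and $a$. A given choice of $0\le s<n$ and $a\in\F_q^*$ arises from $q^{n-1-s}$ classes. So in the limit $s$ occurs with probability
$$
\frac{(q-1)q^{n-1-s}}{q^n-1}=p_s,
$$
and, given $s$, the coefficient $a$ is uniform in $\F_q^*$.

The number of $\F_q$-points above $x_i$ depends only on $s$ and $a$. On $C_f$ it is $1$ if $s>0$, and it is the number of solutions of $y^m=a$ if $s=0$. On $\tilde C_f$ it is the number of solutions of $z^{(m,s)}=a$, by Lemma~\ref{L:fiber}. For any $e\geq1$, the $e$th power map on the cyclic group $\F_q^*$ has kernel of order $N=(e,q-1)$. Thus for uniform $a$, the equation $z^e=a$ has $N$ solutions with probability $1/N$, and none otherwise. Taking $e=m$ gives the distribution of $X$, and taking $e=(m,s)$ gives that of $Y$. With the independence above, this proves both limits.

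Finally, $\#\cF_d/q^d$ tends to $\lambda\cdot\#\cA>0$. By Lemma~\ref{L:irred}, either irreducibility condition removes a proportion of $\cF_d$ that tends to $0$, and so does not change the limits. These conditions are the same for $C_f$ and $\tilde C_f$, which share a dense open subset.
\end{proof}

Theorems~\ref{T:sqfree} and~\ref{T:mfree}, and their irreducible versions, follow by taking $n=2$ and $n=m$ respectively and adding up the $q$ fibers.

\end{document}
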